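\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[On the number of product-quotient surfaces]{On the number of regular product-quotient surfaces and their canonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surfaces of general type, product-quotient surfaces, Hurwitz moves, canonical maps}
\subjclass[2020]{14J29, 14J10}

\begin{abstract}
We solve the classification problem for regular product-quotient surfaces asymptotically. If $K^2/\chi$ stays in a compact subinterval of $(0,8)$, the number of families with invariants $K^2$ and $\chi$ is $4^{(1+o(1))\sqrt{K^2}}$. In all but an exponentially small proportion of them the group is abelian, one curve is an explicit hyperelliptic curve, and the canonical map has degree $2$. We also find the sharp exponential growth rate of the number of families with birational canonical map, and of the number of moduli components of regular surfaces isogenous to a product.
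\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A product-quotient surface is the minimal resolution of a quotient $(C_1\times C_2)/G$, where a finite group $G$ acts faithfully on two curves of genus at least $2$ and diagonally on their product. These surfaces are described by finite group theory, and for twenty years they have been classified by computer, one value of $\chi$ at a time. The case $p_g=q=0$ is treated in \cite{BC04}, \cite{BCG08} and \cite{BP12}.

Fallucca \cite{Fa24} extended the algorithm of \cite{BP12} to any pair of positive integers $(K^2,\chi)$. For $\chi=4$ and $23\le K^2\le 32$ he found more than $1500$ families, and for many of them he computed the degree of the canonical map. Already in this range some of the counts exhaust the computer.

Here we study the classification for all large invariants at once. We determine how many families there are on the exponential scale, what almost all of them look like, and how the degree of the canonical map is distributed among them.

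Let $N(K^2,\chi)$ be the number of families of regular product-quotient surfaces $S$ with $K_S^2=K^2$ and $\chi(\mathcal O_S)=\chi$. Families are counted as in \cite{BP12} and \cite{Fa24}, see Subsection \ref{sub:families}. As in those papers, $S$ is the minimal resolution and need not be a minimal surface.

\begin{definition}\label{def:hyp}
A family is of \emph{hyperelliptic type} if $G$ is abelian and one of the two curves has equation
\[
y^2=x^d-1\qquad\text{or}\qquad y^2=x(x^d-1),
\]
with $G$ containing its hyperelliptic involution.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm:A}
Fix $0<\delta<4$. As $\chi\to\infty$, uniformly for the integers $K^2$ with $\delta\chi\le K^2\le(8-\delta)\chi$, we have
\[
N(K^2,\chi)=4^{(1+o(1))\sqrt{K^2}}.
\]
All but at most $4^{(\sqrt3/2+o(1))\sqrt{K^2}}$ of these families are of hyperelliptic type and consist of surfaces whose canonical map has degree $2$.
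\end{theorem}

In particular, every pair in this range with $\chi$ large is realized by a regular product-quotient surface.

The next theorem describes the distribution of the canonical degree. We say that the canonical map has degree $0$ if it is not generically finite.

\begin{theorem}\label{thm:B}
Consider the families of regular product-quotient surfaces with $K^2>0$ and $\chi\le\chi_0$. Let $N_d(\chi_0)$ be the number of those containing a surface with canonical map of degree $d$. As $\chi_0\to\infty$,
\[
N_2(\chi_0)=4^{(1+o(1))\sqrt{8\chi_0}},\qquad N_1(\chi_0)=4^{(1+o(1))\sqrt{6\chi_0}}.
\]
At most $\exp(o(\sqrt{\chi_0}))$ of these families contain a surface whose canonical map has any other degree.
\end{theorem}

The formula of Theorem \ref{thm:A} does not extend to the line $K^2=8\chi$, where the action is free. There the exponent drops by a factor $\sqrt2$.

\begin{theorem}\label{thm:C}
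The regular surfaces isogenous to a higher product with $\chi\le\chi_0$, of unmixed or mixed type, form
\[
16^{(1+o(1))\sqrt{\chi_0}}
\]
connected components of the moduli space of surfaces of general type.
\end{theorem}

The closest earlier work concerns the number in Theorem \ref{thm:C}. Garion and Penegini \cite{GP14} estimated the number of components coming from particular series of groups. L\"onne and Penegini \cite{LP15}, \cite{LP16} used abelian $2$-groups to obtain superpolynomial lower bounds, reaching $\exp(\chi^{1/2-\eps})$ along suitable sequences. Our lower bounds start from the same principle as theirs: for an abelian group, the multiset of local monodromies is invariant under Hurwitz moves. We know of no earlier matching upper bound over all groups, and of no earlier asymptotic count when singularities are allowed.

These results do not decide which individual integers up to $36$ are canonical degrees \cite[Question 5.2]{MLP}. By Beauville's bound \cite{Be79}, the degrees above $9$ occur only for bounded $\chi$, where asymptotic methods give no information.

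The main difficulty in the upper bound is that $G$ is arbitrary. Most families arise when $|G|$ and the number of branch points of one curve both have size $\sqrt\chi$. The Conway--Parker theorem \cite[Appendix]{FV91} concerns a fixed group and does not apply in this range. We prove that, after Hurwitz moves, only the conjugacy classes of bounded size contribute to the exponential growth. These classes generate a nearly abelian group, which we control by the Hurwitz formula. Each typical branch point then adds about $4g$ to $K^2$, where $g$ is the genus of the other curve, and there are at most about $4g$ classes to choose from.

Section \ref{sec:data} expresses the invariants as sums over the branch points. Section \ref{sec:hurwitz} gives a normal form for spherical systems of generators. Section \ref{sec:upper} contains the upper bounds, and Section \ref{sec:can} treats the canonical map. In Section \ref{sec:lower} we construct the families needed for the lower bounds and prove the three theorems. Section \ref{sec:complexity} records the consequences for classification algorithms.

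\section*{Notation}
We work over $\mathbb C$, and $K_S$, $p_g$, $q$, $\chi$ have their usual meaning. The topological Euler number is $e(S)$. For a group $H$, its commutator subgroup is $H'$. Logarithms are natural unless a base is shown.

\section{Algebraic data and invariants}\label{sec:data}

\subsection{Families of product-quotient surfaces}\label{sub:families}
A \emph{spherical system of generators} of $G$ is a sequence $[h_1,\dots,h_r]$ of nontrivial elements which generate $G$ and have product $1$. It describes a $G$-covering of $\PP^1$ with $r$ branch points. The entry $h_i$, of order $m_i$, fixes a point over the $i$-th branch point and acts on its tangent space by $\exp(2\pi\sqrt{-1}/m_i)$. The braid group acts by the \emph{Hurwitz moves} $(u,v)\mapsto(uvu^{-1},u)$ on adjacent entries. We call its orbits \emph{Hurwitz orbits}.

A regular product-quotient surface $S$ is given by two spherical systems $V_1,V_2$ of the same group, of lengths $r,s$, and by the positions of the branch points. A \emph{family} is a class of triples $(G,V_1,V_2)$ modulo isomorphisms of the group, Hurwitz moves on each system, and exchange of the two systems \cite[Section 1.2]{Fa24}.

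Throughout the paper,
\[
n=|G|,\qquad V_1=[h_1,\dots,h_r],\qquad F=C_2,\qquad g=g(F).
\]
We write $2g(C_j)-2=n\Theta_j$, so that $\Theta_1=-2+\sum(1-1/m_i)$. Recall the Hurwitz bound $\Theta_j\ge1/42$. It gives $n\le84g$.

Let $z$ be a singularity of type $\frac1m(1,a)$, with $0<a<m$. Let $0<a'<m$ be the inverse of $a$ modulo $m$, and let $m/a=[b_1,\dots,b_l]$ be the Hirzebruch--Jung continued fraction. Put
\[
k_z=-2+\frac{2+a+a'}m+\sum_i(b_i-2),\qquad e_z=l+1-\frac1m.
\]
Then $k_z\ge0$ and $e_z>0$. By \cite[Prop. 1.6 and Cor. 1.7]{BP12}, summing over the singular points of $(C_1\times C_2)/G$,
\begin{gather}
K_S^2=2n\Theta_1\Theta_2-\sum k_z,\qquad e(S)=n\Theta_1\Theta_2+\sum e_z,\label{eq:BP}\\
K_S^2=8\chi-\tfrac13\sum(2e_z+k_z).\label{eq:8chi}
\end{gather}
Thus $K_S^2\le8\chi$, with equality exactly when the action is free.

\begin{lemma}\label{lem:nrs}
There is an absolute constant $c_0$ such that $K_S^2>0$ implies $nrs\le c_0\chi$.
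\end{lemma}
\begin{proof}
The formulas above give $2n\Theta_1\Theta_2\le K_S^2+3(8\chi-K_S^2)\le24\chi$. Moreover $r\le2\Theta_1+4\le170\Theta_1$, and likewise $s\le170\Theta_2$.
\end{proof}

\subsection{The contribution of a branch point}
Fix the action of $G$ on $F$, and let $h\in G$ have order $m>1$. For a branch point $z$ of $F\to F/\langle h\rangle$, let $m_z$ be the ramification index. The element $h^{m/m_z}$ acts on the tangent spaces over $z$ by $\exp(2\pi\sqrt{-1}\,a_z/m_z)$ for some $0<a_z<m_z$.

If $h$ is an entry of $V_1$, the singular points of the quotient over the corresponding point of $C_1/G$ are indexed by these $z$. They have type $\frac1{m_z}(1,a_z)$.

\begin{definition}
Let $\exp(2\pi\sqrt{-1}\,\theta_j)$, with $0\le\theta_j<1$, be the eigenvalues of $h^*$ on $H^0(K_F)$. We set
\[
k(h)=\sum_zk_z,\qquad c(h)=4(g-1)\Big(1-\frac1m\Big)-k(h),\qquad\alpha(h)=\sum_{j=1}^g\theta_j.
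\]
\end{definition}

These are class functions, and $c(h)\le4g$.

\begin{proposition}
We have
\begin{equation}\label{eq:sums}
K_S^2=-8(g-1)+\sum_{i=1}^rc(h_i),\qquad\chi=1-g+\sum_{i=1}^r\alpha(h_i).
\end{equation}
Furthermore,
\begin{equation}\label{eq:alpha}
\alpha(h)\ge\frac{g-1}2\Big(1-\frac1m\Big)-\frac{k(h)}{12},\qquad\alpha(h)+\alpha(h^{-1})\le g.
\end{equation}
The last inequality is an equality if $F/\langle h\rangle$ is rational.
\end{proposition}
\begin{proof}
The formula for $K_S^2$ is \eqref{eq:BP}, because $2n\Theta_2=4(g-1)$. By \cite[Satz 1]{Fr71},
\begin{equation}\label{eq:forms}
H^0(K_S)=\big(H^0(K_{C_1})\otimes H^0(K_F)\big)^G.
\end{equation}
Since $H^0(K_F)^G=0$, the Chevalley--Weil formula \cite{CW34} says that this space has dimension $-g+\sum\alpha(h_i)$. This gives the formula for $\chi$.

Noether's formula and \eqref{eq:BP} also give $\chi=\frac{g-1}2\Theta_1+\frac1{12}\sum(e_z-k_z)$. Append $m$ copies of $h$ to any spherical system and compare the change in the two expressions for $\chi$. As $e_z>0$, we obtain the first inequality of \eqref{eq:alpha}. Finally, $\alpha(h)+\alpha(h^{-1})$ is the number of eigenvalues of $h^*$ different from $1$.
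\end{proof}

\begin{lemma}\label{lem:HJ}
Let $z$ have type $\frac1m(1,a)$.
\begin{enumerate}
\item We have $k_z\le m-a-1$ and $k_z=m/a+O(a)$, with an absolute implied constant.
\item Fix $\eta>0$. If $m$ is large and $k_z\ge\eta m$, there are positive integers $u,v$ with $uv\le2/\eta$ and $ua\equiv v\pmod m$.
\end{enumerate}
In particular, for any $m$, the number of $a$ with $k_z\ge\eta m$ is bounded in terms of $\eta$.
\end{lemma}
\begin{proof}
Define $u_i$ and $v_i$ by the recursion $w_{i+1}=b_iw_i-w_{i-1}$, starting from $(u_0,u_1)=(0,1)$ and $(v_0,v_1)=(m,a)$. The $u_i$ increase, and the $v_i$ decrease to $v_l=1$, $v_{l+1}=0$. By induction,
\[
v_i\equiv au_i\pmod m,\qquad u_iv_{i-1}-u_{i-1}v_i=m.
\]
Note that $\sum(b_i-2)-2\le k_z\le\sum(b_i-2)$.

Summing the second differences of the $v_i$ gives $\sum(b_i-2)v_i=m-a-1$. This proves the first assertion of (1). Applied to $[b_2,\dots,b_l]$ it gives $\sum_{i\ge2}(b_i-2)\le a$. Since $b_1=\lceil m/a\rceil$, the second assertion follows.

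From $v_{i-1}\ge(b_i-1)v_i$ we get $\prod(b_i-1)\le m$. So at most $\log_2m$ of the $b_i$ exceed $2$, and at most one exceeds $\sqrt m+1$. Under the assumptions of (2), some index therefore has $b_i-2\ge\eta m/2$. For this index
\[
m=b_iu_iv_i-u_iv_{i+1}-u_{i-1}v_i\ge(b_i-2)u_iv_i,
\]
and we take $(u,v)=(u_i,v_i)$. The final assertion holds because each congruence in (2) has at most $u$ solutions.
\end{proof}

The next lemma shows that no branch point can substantially decrease $K_S^2$.

\begin{lemma}\label{lem:nonneg}
For every $\eps>0$, if $g$ is large enough, then $c(h)\ge-\eps g$ for all $h\ne1$.
\end{lemma}
\begin{proof}
Let $F/\langle h\rangle$ have genus $\gamma$ and $l$ branch points. The Hurwitz formula gives
\[
c(h)=(m-1)(4\gamma-4+l)+\sum_z\Big(\frac{(m-1)(m_z-2)}{m_z}-k_z\Big).
\]
Since $k_z\le m_z-2$ and $m_z\le m$, each summand is at least $-1$. If $4\gamma-4+l\ge0$, it follows that $c(h)\ge-4$.

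As $g\ge2$, the only remaining case is $\gamma=0$, $l=3$. Here $m$ is the least common multiple of the $m_z$, we have $2g-2\le m\le84g$, and
\begin{equation}\label{eq:three}
c(h)=2(m-1)\Big(1-\sum_z\frac1{m_z}\Big)-\sum_zk_z.
\end{equation}
The three local monodromies have product $1$, so $\sum a_z'/m_z$ is an integer.

Suppose that there is a sequence of counterexamples with $g\to\infty$. After passing to a subsequence, each of the three points is of one of the following kinds:
\begin{enumerate}
\item[(i)] $m_z$ is bounded;
\item[(ii)] $k_z\ge\eta m$ for a fixed $\eta>0$, and hence $m_z\to\infty$;
\item[(iii)] $m_z\to\infty$ and $k_z=o(m)$.
\end{enumerate}
The number $k_z$ is unchanged if $a_z$ is replaced by $a_z'$. In case (ii), Lemma \ref{lem:HJ}(2) therefore shows that $a_z'/m_z$ is a rational number of bounded denominator plus a positive quantity tending to $0$.

The points are not all of kind (i), because $m\to\infty$. If none were of kind (iii), the sum $\sum a_z'/m_z$ would eventually fail to be an integer. So at most two points are of kind (i) or (ii). In \eqref{eq:three}, each of these subtracts at most $m+o(m)$ from $2(m-1)$, while a point of kind (iii) subtracts $o(m)$. Hence $c(h)\ge-o(m)$, a contradiction.
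\end{proof}

\section{Spherical systems of generators up to Hurwitz moves}\label{sec:hurwitz}

We use three operations, each a composition of Hurwitz moves. A \emph{block} is a nonempty set of consecutive entries.

\begin{enumerate}
\item[(H1)] Inside a block, any subsequence can be carried unchanged to either end. The other entries of the block are replaced by conjugates.
\item[(H2)] The block $(u_1,\dots,u_j,d)$ can be replaced by $(\sigma d\sigma^{-1},u_1,\dots,u_j)$, where $\sigma=u_1\cdots u_j$.
\item[(H3)] Suppose the product of a block $B$ lies in a normal subgroup $C$, and let $t$ be an entry to the right of $B$. Then $B$ can be replaced by $t^{-1}Bt$. The entries on its left are unchanged, and those on its right are conjugated by elements of $C$.
\end{enumerate}
The first two are immediate. For (H3), carry $B$ unchanged to the right until it is next to $t$. Move $t$ unchanged to the left of $B$, which turns $B$ into $t^{-1}Bt$. Then carry this block back to the original position. Every entry crossed by an unchanged block is conjugated by the product of that block or its inverse. This is a variant of the block argument in \cite[Appendix]{FV91}.

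\subsection{A first bound}
For $t>0$ put $\phi(t)=t^{-1/2}\big((1+t)\log(1+t)-t\log t\big)$.

\begin{lemma}\label{lem:binom}
A group of order $n$ has at most $\binom{n+r}r$ Hurwitz orbits of length $r$. For all positive integers $n,r$,
\[
\binom{n+r}r\le\exp\big(\sqrt{nr}\,\phi(r/n)\big)\le4^{\sqrt{nr}}.
\]
Moreover $\phi(t)\to0$ as $t\to0$ or $t\to\infty$.
\end{lemma}
\begin{proof}
Order the group totally. By (H1), the lexicographically least member of an orbit is nondecreasing. It is therefore determined by its multiset of entries. The number of multisets of size at most $r$ on $n$ elements is $\binom{n+r}r$.

The first displayed inequality is $\binom{n+r}r\le(n+r)^{n+r}/(n^nr^r)$. We have $\phi(1/t)=\phi(t)$, and the limits are clear. The derivative $\phi'$ has the sign of $t\log(1+1/t)-\log(1+t)$. This function is concave on $(0,1]$ and vanishes at both ends. Hence $\phi\le\phi(1)=\log4$.
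\end{proof}

\subsection{Large and small conjugacy classes}\label{sub:classes}
Fix $0<\eps<1/10$ and put $M=10\eps^{-8}$. Let $E\subseteq G$ be the set of elements with at most $M$ conjugates.

The following lemma uses the count of four-cycles familiar from quasi-random graphs \cite{CGW89}.

\begin{lemma}\label{lem:R}
There is a set $R\subseteq G\setminus E$ with $|R|\le4\eps n$ and the following properties.
\begin{enumerate}
\item It meets every conjugacy class outside $E$.
\item If $\Sigma\subseteq G$ and $D\subseteq G\setminus E$ both have at least $\eps n$ elements, then $\sigma d\sigma^{-1}\in R$ for some $\sigma\in\Sigma$ and $d\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $E\ne G$, so $n>M$. Form $R_0$ by including each element of $G\setminus E$ independently with probability $\eps$. For $\sigma\in G$ and $d\notin E$, put $f(\sigma,d)=\mathbf 1_{R_0}(\sigma d\sigma^{-1})-\eps$. Consider
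\[
Q=\sum_{d,d'\notin E}\Big(\sum_{\sigma\in G}f(\sigma,d)f(\sigma,d')\Big)^2.
\]
A term $f(\sigma,d)f(\sigma,d')f(\sigma',d)f(\sigma',d')$ has expectation zero unless $\sigma d\sigma^{-1}$ equals one of the other three conjugates involved. The equality with $\sigma d'\sigma^{-1}$ holds for at most $n^3$ quadruples. Each of the other two holds for at most $n^4/M$, since it confines $\sigma'$ to a coset of a centralizer. So the expectation of $Q$ is at most $3n^4/M$.

By Markov's inequality we can choose $R_0$ with $|R_0|\le3\eps n$ and $Q\le9n^4/M$. Two applications of the Cauchy--Schwarz inequality give
\[
\Big|\sum_{\sigma\in\Sigma,\,d\in D}f(\sigma,d)\Big|^4\le|\Sigma|^2|D|^2Q.
\]
If (2) failed for $R_0$, the left side would be $(\eps|\Sigma||D|)^4$. This would give $\eps^8\le9/M$, which is false. To obtain $R$, add one element from each of the at most $n/M$ classes outside $E$.
\end{proof}

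Now fix also $T\ge1$, and suppose that $G$ is generated by at most $T$ elements. Until the end of Section \ref{sec:can}, \emph{bounded} means bounded in terms of $T$ and $\eps$. The next argument follows an idea of P. M. Neumann \cite{Ne89}.

\begin{lemma}\label{lem:H}
Assume $|E|\ge\eps n$. Consider the normal subgroups
\[
H=\langle E\rangle,\qquad C=C_G(H),\qquad A=H\cap C=Z(H).
\]
They have bounded index in $G$ and a bounded number of generators. The order of $H'$ is bounded. For bounded $j\ge1$, the map $h\mapsto h^j$ on $H$ has fibres of bounded size.
\end{lemma}
\begin{proof}
The index of $H$ is at most $1/\eps$. By Schreier's lemma, a subgroup of bounded index has a bounded number of generators.

The set $E$ is symmetric and contains $1$. If $w_1\cdots w_j$ is a shortest expression of an element of $H$ with all $w_i\in E$, the sets $w_1\cdots w_{3i}E$ are pairwise disjoint. Hence $j\le3/\eps$, and every element of $H$ has at most $M^{3/\eps}$ conjugates. Intersecting the centralizers of the generators of $H$, we find that $C$, and thus $A$, has bounded index.

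Schur's theorem now bounds $|H'|$. Finally, $(ha)^j=h^ja^j$ for $h\in H$ and $a\in A$, and the $j$-torsion of $A$ is bounded.
\end{proof}

\subsection{A normal form}
If $|E|\ge\eps n$, let $P$ be a set of representatives of the conjugacy classes of $G$ contained in $E$. Otherwise let $P=\emptyset$.

\begin{theorem}\label{thm:normal}
Let $n$ be large in terms of $T$ and $\eps$. There is a total order on $G$ such that every Hurwitz orbit of spherical systems contains a system
\[
[h_1,\dots,h_{r-\nu},t_1,\dots,t_\nu],\qquad\nu\le\log_2n,\qquad h_1\le\dots\le h_{r-\nu},
\]
in which the $h_i$ take at most $7\eps n$ distinct values outside $P$.
\end{theorem}
\begin{proof}
Order $G$ by listing first $R$, then the rest of $G\setminus E$, then $P$, then the rest of $E$.

At most $\log_2n$ entries suffice to generate $G$. By (H1), we can bring the system to the form $(U,W,t)$, where $t=(t_1,\dots,t_\nu)$ generates $G$, the entries of $U$ lie outside $E$, and those of $W$ lie in $E$.

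\smallskip
\noindent\textbf{Step 1: the large classes.}
Keeping $W$ and $t$ fixed, choose $U$ lexicographically least within the orbit. By (H1) it is nondecreasing. Let $U'=(u_1,u_2,\dots)$ be its final segment of entries outside $R$. By minimality, the first entry of $U'$ cannot be turned into an element of $R$ while the entries outside $U'$ are left unchanged.

No block of $U'$ has product $1$. Indeed, we could carry such a block to the front of $U'$. By (H3) for the trivial subgroup, we could then conjugate it by any word in the $t_i$ without changing any other entry. By Lemma \ref{lem:R}(1), its first entry could be moved into $R$.

Put $j_0=\lceil\eps n\rceil$, and suppose that $U'$ has at least $j_0$ entries. The products $\sigma_j=u_1\cdots u_j$, for $0\le j<j_0$, are then distinct. Let $D$ be the set of values $u_i$ with $i\ge j_0$. Given $d\in D$ and $j<j_0$, move $d$ to position $j+1$ by (H1), and then to the front by (H2). The first entry becomes $\sigma_jd\sigma_j^{-1}$, so this element is not in $R$. Lemma \ref{lem:R}(2) gives $|D|<\eps n$.

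In all cases $U'$ takes at most $2\eps n$ values, and $U$ takes at most $6\eps n$.

\smallskip
\noindent\textbf{Step 2: the small classes.}
If $|E|<\eps n$, it suffices to make $W$ nondecreasing by moves inside $W$.

Otherwise let $C$ be as in Lemma \ref{lem:H}, and keep $U$ fixed. Consider the systems $(U,W,t)$ in the orbit for which $W$ has entries in $E$ and the last $\nu$ entries $t$ generate $G/C$. Choose one with $W$ lexicographically least. Again $W$ is nondecreasing. Let $W'$ be its final segment of entries outside $P$.

Suppose that $W'$ has at least $[G:C]$ entries. Two of its partial products, counting the empty one, agree modulo $C$. So some block of $W'$ has product in $C$. Carry it to the front of $W'$. By (H3), we can conjugate it by an element of any prescribed coset of $C$, leaving the $t_i$ unchanged modulo $C$. Since $C$ centralizes $E$, its first entry can be moved into $P$. This contradicts minimality.

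Thus $W'$ has fewer than $[G:C]$ entries, which is less than $\eps n$ for large $n$.
\end{proof}

\section{Upper bounds for the number of families}\label{sec:upper}

This section proves the following theorem.

\begin{theorem}\label{thm:upper}
As $\chi\to\infty$, uniformly for $0<K^2\le8\chi$:
\begin{enumerate}
\item $N(K^2,\chi)\le4^{\sqrt{K^2}+o(\sqrt\chi)}$;
\item at most $4^{\sqrt{3K^2}/2+o(\sqrt\chi)}$ of these families are not of hyperelliptic type;
\item $N(8\chi,\chi)\le16^{\sqrt\chi+o(\sqrt\chi)}$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to the critical range}
We exchange the curves if necessary so that $r\ge s$. Call $(G,V_2,r)$ \emph{$T$-critical} if
\[
s\le T,\qquad T^{-1}\sqrt\chi\le n\le T\sqrt\chi,\qquad r\le T\sqrt\chi.
\]
In that case $n/84\le g\le Tn$.

\begin{lemma}\label{lem:critical}
Consider the families with $K^2>0$ and given $\chi$.
\begin{enumerate}
\item There are at most $\exp(o(\sqrt\chi))$ possibilities for $G$, the Hurwitz orbit of $V_2$, and $r$.
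\item For every $\eta>0$ there is $T$ such that, for large $\chi$, at most $\exp(\eta\sqrt\chi)$ families are not $T$-critical.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $\exp(O(\log^3n))$ groups of order $n$ by \cite{Py93}. Lemma \ref{lem:nrs} gives $n,r\le c_0\chi$ and $ns^2\le c_0\chi$. If $s\le\chi^{1/3}$, there are at most $n^s=\exp(O(\chi^{1/3}\log\chi))$ systems $V_2$. Otherwise $ns\le c_0\chi^{2/3}$, and Lemma \ref{lem:binom} leaves $\exp(O(\chi^{1/3}))$ orbits. This proves (1).

For each choice in (1), there are at most $\exp(\sqrt{nr}\,\phi(r/n))$ orbits of $V_1$, and $nr\le c_0\chi$. If $s>T$, then $nr\le c_0\chi/T$. If one of the other conditions fails, then $\min(n,r)=O(\sqrt\chi/T)$. In this case either $nr=O(\chi/T)$ or $r/n\notin[1/T,T]$. So (2) follows from Lemma \ref{lem:binom}.
\end{proof}

For the rest of this section we fix $T$ and $\eps$, and take a $T$-critical triple with $\chi$ large. We keep the notation $E,H,A,P$ of Section \ref{sec:hurwitz}.

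\subsection{The action of the small classes}
Call $h\in G$ \emph{ordinary} if its order is at least $1/\eps$ and $k(h)\le\eps g$. For large $g$, an ordinary element satisfies
\begin{equation}\label{eq:ordinary}
c(h)\ge(4-6\eps)g.
\end{equation}

\begin{lemma}\label{lem:ordinary}
Assume $s\le T$ and $|E|\ge\eps n$. Then all but $O_{T,\eps}(\sqrt n)$ elements of $H$ are ordinary.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:H}, boundedly many elements of $H$ have order less than $1/\eps$.

Let $h\in H$ have order $m$ and $k(h)>\eps g$. If $F\to F/\langle h\rangle$ has $l$ branch points, the Hurwitz formula gives $lm\le4g+4m\le340g$. So some branch point $z$ has $k_z\ge\eta m$, where $\eta=\eps/340$. Since $k_z\le m_z$, the integer $j=m/m_z$ is bounded.

There are at most $2\sqrt n$ choices for the divisor $m_z$ of $n$. For each of them Lemma \ref{lem:HJ} leaves boundedly many choices for $a_z$. The element $h^j$ is determined by $m_z$, $a_z$ and a point of $F$ over $z$, because a stabilizer acts faithfully on the tangent space. As $h^j$ commutes with $A$, only the $A$-orbit of that point matters. The points with nontrivial stabilizer in $G$ form at most $s[G:A]$ orbits under $A$.

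Thus there are $O_{T,\eps}(\sqrt n)$ possibilities for $h^j$. By Lemma \ref{lem:H}, the same holds for $h$.
\end{proof}

\begin{proposition}\label{prop:P}
For large $\chi$ the following hold.
\begin{enumerate}
\item $|P|\le(4+3\eps)g$.
\item $|P|\le(3+3\eps)g$, unless $G$ and $F$ are as in Definition \ref{def:hyp}.
\item At most $(2+3\eps)g$ elements of $P$ generate a group acting freely on $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $|E|\ge\eps n$. Let $F/H$ have genus $\gamma$, and let $m_1\le\dots\le m_l$ be the ramification indices of $F\to F/H$. The number $l\le s[G:H]$ is bounded, and
\[
|H|=\frac{2(g-1)}\Theta,\qquad\Theta=2\gamma-2+\sum_{i=1}^l\Big(1-\frac1{m_i}\Big).
\]
If $\Theta\ge1-o(1)$, all three assertions follow from $|P|\le|H|$. This covers $\gamma\ge2$, and also $\gamma=1$ with $l\ge2$.

Suppose $\gamma=l=1$, so that $|H|\le4g$. The local monodromy is a commutator, hence $F/H'\to F/H$ is unramified. Thus $F/H'$ is an elliptic curve on which $H/H'$ acts by translations. Since $F/G$ is rational, some element of $G$ does not act on $F/H'$ by a translation. It commutes with at most four translations. Therefore at most $4|H'|$ elements of $H$ are central in $G$. This gives $|P|\le|H|/2+2|H'|\le(2+\eps)g$, which again proves all three assertions.

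Suppose now $\gamma=0$, and let $[w_1,\dots,w_l]$ be a spherical system for $F\to F/H$, with $w_i$ of order $m_i$. The abelian group $H/H'$ is generated by $w_1,\dots,w_{l-1}$, and its order tends to infinity. Hence $m_{l-1},m_l\to\infty$. If $l\ge4$, then $\Theta\ge1-o(1)$. It remains to treat
\[
l=3,\qquad\Theta=1-1/m_1-o(1).
\]
Here $|H|\le(4+o(1))g$, which proves (1).

For (2), note that $|H|\le(3+o(1))g$ if $m_1\ge3$. If $H$ is not central in $G$, at least half of its elements have two or more conjugates, so $|P|\le\frac34|H|\le(3+o(1))g$.

We may therefore assume that $m_1=2$ and that $H$ is central. The Galois covering $F/\langle w_1\rangle\to F/H$ has at most two branch points. So $F/\langle w_1\rangle=\PP^1$, and $w_1$ is the hyperelliptic involution. The finite group $G/\langle w_1\rangle\subset\mathrm{PGL}_2(\mathbb C)$ has centre of order greater than $4$, hence is cyclic. Thus $G$ is abelian and $H=G$. The hyperelliptic map is branched over one free orbit of this cyclic group and possibly over its two fixed points. In a suitable coordinate, $F$ has one of the equations of Definition \ref{def:hyp}.

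For (3), if $m_1\ge1/\eps$, then $|H|\le(2+3\eps)g$. Otherwise $H=\langle w_1\rangle H'\langle w_2\rangle$ shows that $\langle w_2\rangle$ has bounded index in $H$. A cyclic subgroup of $H$ acting freely meets $\langle w_2\rangle$ trivially, so it has bounded order. By Lemma \ref{lem:H}, only boundedly many elements generate such a subgroup.
\end{proof}

\subsection{Counting the normal forms}
For given $r$, a system as in Theorem \ref{thm:normal} is determined by $t$ and by the multiset of the $h_i$. There are $\exp(O(\log^2n))$ choices for $t$.

Put $j=\lceil8\eps n\rceil$. By Lemma \ref{lem:binom}, the number of multisets of size at most $r$ in $G$ with at most $8\eps n$ distinct values is at most
\begin{equation}\label{eq:sparse}
\binom nj\binom{j+r}r\le4^{\sqrt{jn}+\sqrt{jr}}=\exp\big(O_T(\sqrt{\eps\chi})\big).
\end{equation}
The implied constant does not depend on $\eps$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
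Set $\kappa=4,3,2$ in cases (1), (2), (3) respectively. Let $P_0$ be the set of ordinary elements of $P$. In case (3) every entry of $V_1$ generates a group acting freely on $F$, and we keep in $P_0$ only such elements. Proposition \ref{prop:P} gives $|P_0|\le(\kappa+3\eps)g$.

Put $V_1$ in normal form, and let $r_0$ be the number of the $h_i$ lying in $P_0$. By \eqref{eq:sums}, \eqref{eq:ordinary} and Lemma \ref{lem:nonneg},
\[
(4-6\eps)gr_0\le K^2+8g+\eps gr.
\]
Since $gr=O_T(\chi)$, we obtain $gr_0\le K^2/4+O_T(\eps\chi)$. By Lemma \ref{lem:binom}, the number of choices for the multiset of these entries is at most
\[
4^{\sqrt{\kappa K^2}/2+O_T(\sqrt{\eps\chi})}.
\]

By Theorem \ref{thm:normal} and Lemma \ref{lem:ordinary}, the remaining $h_i$ take at most $8\eps n$ values. They are counted by \eqref{eq:sparse}. So the last displayed bound also holds for the number of Hurwitz orbits of $V_1$.

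We sum over the triples $(G,V_2,r)$ using Lemma \ref{lem:critical}. Given $\eta>0$, choose first $T$, then $\eps$, and finally $\chi$ large. The total is at most $4^{\sqrt{\kappa K^2}/2+2\eta\sqrt\chi}$, as required.
\end{proof}

\section{The degree of the canonical map}\label{sec:can}

Let $\lambda\colon C_1\to\PP^1$ be the quotient map, and set
\[
\mathcal E=\big(\lambda_*\omega_{C_1}\otimes H^0(K_F)\big)^G=\bigoplus_{j=1}^g\mathcal O_{\PP^1}(d_j).
\]
By \eqref{eq:forms}, $H^0(K_S)=H^0(\mathcal E)$. Evaluating sections at a general point of $\PP^1$ amounts to restricting canonical forms to a general fibre $F$ of $S\to\PP^1$.

Suppose that some $d_j$ is positive. Then a coordinate on $\PP^1$ is a ratio of canonical forms, so the canonical map separates general fibres. Its degree is that of the map defined on $F$ by the restricted forms.

Let $A$ be an abelian normal subgroup of $G$, and let $\pi\colon B=C_1/A\to\PP^1$. For a character $\psi$ of $A$, let $H^0(K_F)_\psi$ be the corresponding eigenspace for pullback. Then $\mathcal E$ is a direct summand of
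\begin{equation}\label{eq:eigen}
\big(\lambda_*\omega_{C_1}\otimes H^0(K_F)\big)^A=\bigoplus_\psi\pi_*(\omega_B\otimes L_\psi)\otimes H^0(K_F)_\psi.
\end{equation}
Here $L_\psi$ is the usual line bundle attached to the abelian covering $C_1\to B$. Write $\psi(h)=\exp(2\pi\sqrt{-1}\,\theta_\psi(h))$, with $0\le\theta_\psi<1$. Then
\[
\deg L_\psi=\sum_{b\in B}\theta_\psi(h_b),
\]
where $h_b$ is the local monodromy at $b$.

If $\deg L_\psi>2[G:A]$, then $H^1(B,\omega_B\otimes L_\psi\otimes\pi^*\mathcal O(-2))=0$. Therefore
\begin{equation}\label{eq:ample}
\deg L_\psi>2[G:A]\quad\Longrightarrow\quad\pi_*(\omega_B\otimes L_\psi)\text{ is ample}.
\end{equation}

\begin{theorem}\label{thm:degree}
Among the families with $K^2>0$ and given $\chi$, all but $\exp(o(\sqrt\chi))$ consist of surfaces whose canonical map has degree $1$ or $2$.
\end{theorem}
\begin{proof}
Fix $T$, $\eps$ and a $T$-critical triple, and put $V_1$ in normal form. If it has fewer than $\eps n$ distinct entries in $E$, the $h_i$ take at most $8\eps n$ values. These systems are counted by \eqref{eq:sparse}. In view of Lemma \ref{lem:critical}, it suffices to prove the assertion on the degree for all the other systems, when $\chi$ is large.

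Assume then that $V_1$ has at least $\eps n$ distinct entries in $E$, and take $A$ from Lemma \ref{lem:H}. If an entry $h$ has order $j$ modulo $A$, then $h^j$ is the local monodromy of $C_1\to B$ at some point. These power maps have bounded fibres on $H$. So the set $D\subseteq A$ of local monodromies has at least $\eta|A|$ elements, where $\eta>0$ depends only on $T$ and $\eps$.

Let $\psi$ have order at least $4/\eta$. The proportion of $h\in A$ with $\theta_\psi(h)<\eta/4$ is at most $\eta/2$. Hence $\deg L_\psi\ge\eta^2|A|/8$, which exceeds $2[G:A]$ for large $\chi$.

There are boundedly many characters of smaller order, because $A$ has boundedly many generators. The genus of $F/A$ and the number of branch points of $F\to F/A$ are bounded, so each eigenspace $H^0(K_F)_\psi$ has bounded dimension. By \eqref{eq:eigen} and \eqref{eq:ample}, all but a bounded number $b$ of the $d_j$ are positive.

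The canonical map thus separates general fibres. On such a fibre it is given by at least $g-b$ independent sections of $K_F$, so the image curve has degree at least $g-b-1$. The degree of the canonical map is positive and at most
\[
\frac{2g-2}{g-b-1}<3.\qedhere
\]
\end{proof}

If $S$ has a fibration with hyperelliptic general fibre, its canonical map identifies conjugate points of that fibre. In particular, no surface of hyperelliptic type has birational canonical map.

\section{Construction of families and proof of the main theorems}\label{sec:lower}

When $G$ is abelian, Hurwitz orbits are multisets. Fix $V_2$ of length $3$. Then at most $|\Aut(G)|$ multisets $V_1$ of length greater than $3$ give the same family.

For $\ell\in\{2,3\}$ and a large prime $p$, we take
\[
F\colon y^\ell=x^p-1,\qquad G=\Z_\ell\times\Z_p,\qquad g=\frac{(\ell-1)(p-1)}2.
\]
The group multiplies the coordinates by roots of unity, and $F\to F/G=\PP^1$ has three branch points.

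\begin{lemma}\label{lem:Omega}
As $p\to\infty$, there are sets $\Omega\subseteq G\setminus\{1\}$ with $|\Omega|\sim\ell p$ such that $c(h)\sim4g$ and $\alpha(h)\sim g/2$, uniformly for $h\in\Omega$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:ordinary} with $T=3$ and $E=H=G$, letting $\eps$ tend to $0$ slowly enough. Let $\Omega$ consist of the $h$ for which both $h$ and $h^{-1}$ are ordinary. The estimates follow from \eqref{eq:ordinary} and \eqref{eq:alpha}.
\end{proof}

\subsection{Prescribing the invariants}\label{sub:adjust}
Let $\ell=2$ and $p=2g+1\equiv3\pmod4$. Put $\zeta=\exp(2\pi\sqrt{-1}/p)$ and
\[
\tau(x,y)=(\zeta x,y),\qquad\iota(x,y)=(x,-y).
\]
The forms $x^{i-1}dx/y$, for $1\le i\le g$, are a basis of $H^0(K_F)$. The points with nontrivial stabilizer are the $p$ points with $y=0$, the two points with $x=0$, and the point at infinity. At the last one, $x^g/y$ is a local parameter.

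The next three lemmas let us adjust the slope, the residue of $\chi$ modulo $g$, and the exact value of $K^2$.

\begin{lemma}\label{lem:null}
The generator $h_0=\iota\tau^{-1}$ of $G$ satisfies $c(h_0)=O(1)$ and $\alpha(h_0)=g/4+O(1)$.
\end{lemma}
\begin{proof}
It produces the singularities $\frac12(1,1)$, $\frac1p(1,p-2)$ and $\frac1{2p}(1,1)$. So $k(h_0)=4g+O(1)$ by Lemma \ref{lem:HJ}(1). Moreover $\alpha(h_0)=\sum_{i=1}^g(\frac12-\frac ip)$.
\end{proof}

\begin{lemma}\label{lem:residue}
Every residue modulo $g$ is the sum of $\alpha$ over a multiset of $O(g^{2/3})$ nontrivial elements with product $1$.
\end{lemma}
\begin{proof}
Write $\{\cdot\}$ for the fractional part. We have $\alpha(\tau^t)=\sum_{i=1}^g\{it/p\}$. So the sum of $\alpha$ over the triple $B_t=(\tau^t,\tau^t,\tau^{-2t})$ is $g+\mu(t)$, where
\[
\mu(t)=\#\big\{1\le i\le g:\{it/p\}>\tfrac12\big\}.
\]
Since $p\equiv3\pmod4$, we have $\mu(2)=(g+1)/2$. Two copies of $B_2$ therefore contribute $1$ modulo $g$.

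For odd $t$, the integers counted by $\mu(t)$ are those in $(t-1)/2$ intervals of length $p/(2t)$. Hence $d=g-2\mu(t)=g/t+O(t)$, and two copies of $B_t$ contribute $-d$ modulo $g$. Take $t\sim g^{1/3}$ odd, so that $d\sim g^{2/3}$. Every residue has the form $-jd+j'$, with $0\le j\le g/d+1$ and $0\le j'<d$.
\end{proof}

For $h\ne1$ the quotient $F/\langle h\rangle$ is rational. So appending a pair $(h,h^{-1})$ to $V_1$ raises $\chi$ by exactly $g$. It raises $K^2$ by the integer $c(h)+c(h^{-1})$, which we call the \emph{value} of the pair.

\begin{lemma}\label{lem:pairs}
Fix $\eta>0$, and let $g$ be large and $b\ge\eta g$. Every integer between $\frac{11}2bg$ and $\frac{13}2bg$ is the sum of the values of exactly $b$ pairs.
\end{lemma}
\begin{proof}
The pair $(\iota,\iota)$ has value $4g-4$. The pair $(\tau^{2t},\tau^{-2t})$ produces the singularities
\[
2\times\tfrac1p(1,2t),\qquad2\times\tfrac1p(1,p-2t),\qquad\tfrac1p(1,t),\qquad\tfrac1p(1,p-t).
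\]
By Lemma \ref{lem:HJ}(1), its value is $\beta_t=8g-4g/t+O(t)$.

For $t=1$ the four correction terms are $g-3+\frac{g+5}p$, $\frac gp$, $p-4+\frac4p$ and $0$. Their sum with multiplicities is $4g-7+\frac{12}p$. Since $8(g-1)(1-\frac1p)=8g-12+\frac{12}p$, we get $\beta_1=4g-5$.

Now take $t\sim g^{1/3}$. Then $\beta_t\sim8g$ and $d=\beta_{2t}-\beta_t\sim2g^{2/3}$. Let $b/4\le j\le3b/4$. Use $j$ pairs with values in $\{\beta_t,\beta_t+d\}$ and $b-j$ pairs with values in $\{4g-5,4g-4\}$. As $b-j\ge d$, the sums obtained include all integers of the interval
\[
[w_j,\,w_j+jd],\qquad w_j=j\beta_t+(b-j)(4g-5).
\]
Consecutive intervals overlap, because $w_{j+1}-w_j=O(g)$ while $jd/g\to\infty$. The first $w_j$ is asymptotic to $5bg$ and the last to $7bg$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The upper bound and the assertion about almost all families follow from Theorems \ref{thm:upper} and \ref{thm:degree}, together with the last paragraph of Section \ref{sec:can}.

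For the lower bound, fix $0<\eta<\delta/12$ and put $Y=K^2-6\eta\chi$. By the prime number theorem in arithmetic progressions, we can choose $p\equiv3\pmod4$ with $2p\sim\sqrt Y$. Take $F$ and $G$ as in Subsection \ref{sub:adjust}. Then $g$ has order of magnitude $\sqrt\chi$, and
\[
r_0=\lfloor Y/(4g)\rfloor\sim|\Omega|\sim\sqrt Y.
\]
Hence there are $4^{(1+o(1))\sqrt Y}$ multisets of size $r_0$ in $\Omega$. Over each of them, $c$ sums to $Y+o(\chi)$ and $\alpha$ sums to $Y/8+o(\chi)$. We complete each one to a spherical system with the required invariants, using \eqref{eq:sums}.

\smallskip
\noindent\textbf{Step 1.} Append $\lfloor(4(1-\eta)\chi-Y/2)/g\rfloor$ copies of $h_0$. The numerator is at least $(\delta/2-\eta)\chi$, so this number is positive and the entries generate $G$. If their product is not $1$, append its inverse. By Lemma \ref{lem:null}, the resulting system has invariants $Y+o(\chi)$ and $(1-\eta)\chi+o(\chi)$.

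\smallskip
\noindent\textbf{Step 2.} By Lemma \ref{lem:residue}, append $O(g^{2/3})$ entries so that the new Euler characteristic $\chi'$ is congruent to $\chi$ modulo $g$. Both invariants change by $O(g^{5/3})=o(\chi)$.

\smallskip
\noindent\textbf{Step 3.} Put $b=(\chi-\chi')/g\sim\eta\chi/g$. This is at least a fixed positive multiple of $g$. The amount still missing from $K^2$ is $6\eta\chi+o(\chi)\sim6bg$. By Lemma \ref{lem:pairs}, we can append $b$ pairs whose values have exactly this sum. The invariants are now exactly $K^2$ and $\chi$.

\smallskip
The appended multiset consists of $O(\chi)$ copies of an absolutely bounded number of fixed elements, and at most one further element. So there are only $\chi^{O(1)}$ possibilities for it. Also $|\Aut(G)|\le n$. Each family therefore arises from at most $\chi^{O(1)}$ of the initial multisets, and
\[
N(K^2,\chi)\ge4^{(1+o(1))\sqrt Y}.
\]
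All estimates are uniform in $K^2$. Since $Y\ge(1-6\eta/\delta)K^2$ and $\eta$ is arbitrarily small, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:B}}
There are $O(\chi_0^2)$ pairs $(K^2,\chi)$ to consider. The last assertion follows from Theorem \ref{thm:degree}. The upper bounds for $N_2$ and $N_1$ follow from parts (1) and (2) of Theorem \ref{thm:upper}. The lower bound for $N_2$ follows from Theorem \ref{thm:A} with $K^2=\lfloor(8-\delta)\chi_0\rfloor$ and $\delta$ arbitrarily small.

For the lower bound for $N_1$, take $\ell=3$, so that $g=p-1$. Fix $0<\eta<1$ and choose $p$ with $3p\sim(1-\eta)\sqrt{6\chi_0}$. Start from any multiset of size $3p$ in $\Omega$. Append three pairs $(h,h^{-1})$ for a fixed generator $h$ of $G$, and one more entry if it is needed to make the product $1$. By Lemma \ref{lem:Omega},
\[
\chi\sim\tfrac32p^2\sim(1-\eta)^2\chi_0,\qquad K^2\sim12p^2>0.
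\]
This gives $4^{(1+o(1))3p}$ families.

Apply \eqref{eq:eigen} with $A=G$. The three pairs ensure that $\deg L_\psi\ge3$ for every nontrivial $\psi$, and the trivial character does not occur in $H^0(K_F)$. So $\mathcal E$ is ample by \eqref{eq:ample}. The canonical map of $S$ separates general fibres and restricts to the canonical map of $F$. The latter is birational, since ratios of the holomorphic forms $dx/y$, $dx/y^2$, $x\,dx/y^2$ give $x$ and $y$. Letting $\eta\to0$ completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:C}}
We use the description of the moduli of surfaces isogenous to a product in \cite{Cat00}, \cite[Thm. 1.3]{BC04} and \cite[Prop. 5.2]{BCG08}. The regular surfaces of unmixed type form connected components, and these correspond bijectively to the families with $K^2=8\chi$. A component of regular surfaces of mixed type is determined by a group $G$, a subgroup $G^0$ of index two, and a Hurwitz orbit of spherical systems of $G^0$.

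In the mixed case the surface is a free quotient $(C\times C)/G$, so $\chi=(g(C)-1)^2/|G|$. If $r$ is the length of the system, the Hurwitz formula gives $|G^0|r^2=O(\chi)$, as in Lemma \ref{lem:nrs}. A group $G$ has fewer than $|G|$ subgroups of index two. The proof of Lemma \ref{lem:critical}(1) now shows that there are at most $\exp(o(\sqrt{\chi_0}))$ mixed components. Together with Theorem \ref{thm:upper}(3), this gives the upper bound.

For the lower bound, let $G=\Z_p^2$ act on the Fermat curve $F$ of degree $p$, as in Beauville's classical construction. Choose the largest prime $p$ with $p^4\le4\chi_0$, so that $p^2\sim2\sqrt{\chi_0}$. The nontrivial stabilizers are three lines of $G$. Let $\Omega$ now be their complement, which has $(p-1)(p-2)$ elements.

Take any multiset of size $p^2-6$ in $\Omega$. Append $\pm v$ and $\pm w$, for a fixed basis $v,w$ of $G$ contained in $\Omega$. Since $|\Omega|>|G|/2$ for large $p$, two further elements of $\Omega$ can be appended to make the sum zero. The diagonal action on $C_1\times F$ is free, and
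\[
\chi=\frac{(g-1)\Theta_1}2\le\frac{p^4}4\le\chi_0.
\]
There are $4^{(1+o(1))p^2}$ initial multisets, and each family arises from at most $p^{O(1)}$ of them. This gives $16^{(1+o(1))\sqrt{\chi_0}}$ components.\qed

\section{Some remarks on classification algorithms}\label{sec:complexity}

In the range of Theorem \ref{thm:A}, any algorithm that lists the families one by one, such as that of \cite{Fa24}, has at least $4^{(1+o(1))\sqrt{K^2}}$ items to print. The cost therefore grows exponentially in $\sqrt\chi$, however efficiently Hurwitz orbits are computed.

A search space of the same order in the exponent is enough. By Lemmas \ref{lem:nrs} and \ref{lem:binom}, every family with $K^2>0$ is represented by a pair of nondecreasing systems with $nrs\le c_0\chi$. Over all groups there are only $\exp(O(\sqrt\chi))$ such pairs. This list contains every family, although it may contain a family more than once.

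\end{document}
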